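\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\DeclareMathOperator{\fdom}{FDOM}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newenvironment{proofclaim}{\noindent\textit{Proof of claim.} }{\hfill$\lozenge$\par\medskip}

\title{Fractional domatic number beyond $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chuet, Demaret, La, and Pirot proved that all but eight connected graphs of minimum degree at least $2$ have fractional domatic number at least $5/2$, and asked when equality holds. We answer this for every connected graph on at least $11$ vertices: equality holds exactly when the graph contains one of five configurations, each on at most $9$ vertices. For all other such graphs we raise the bound to $5/2+c/(d+1)$. Here $c>0$ is an absolute constant, and $d$ is the degeneracy of the graph whose edges are the suspended paths of length $2$ or $3$. This gives $5/2+\Omega(1/\sqrt n)$ on $n$ vertices, and a constant gap for planar graphs and for graphs of minimum degree $3$. The number $11$ is best possible, and so is the order of the gap, both in $d$ and in $n$. Finally, deciding whether the fractional domatic number exceeds $5/2$ takes polynomial time, whereas deciding whether it is at least $r$ is NP-hard for every rational $r\in(5/2,3)$.
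\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ is \emph{dominating} if $N[D]=V(G)$. The least size of such a set is the domination number $\gamma(G)$, and the largest number of disjoint such sets is the domatic number. This paper deals with the linear relaxation of the latter, the \emph{fractional domatic number} $\fdom(G)$. We use two descriptions of it, which are equivalent by duality.

\paragraph{Random dominating sets} One has $\fdom(G)\ge 1/p$ if and only if some random dominating set contains each vertex with probability at most $p$.

\paragraph{Weighted domination} For a \emph{weight} $w\colon V(G)\to\mathbb R_{\ge0}$, let $\gamma_w(G)$ be the least weight of a dominating set. One has $\fdom(G)\ge1/p$ if and only if $\gamma_w(G)\le p\,w(V(G))$ for every $w$.

\subsection*{Graphs of minimum degree 2}

McCuaig and Shepherd~\cite{MS} showed that $\gamma(G)\le 2n/5$ for all but seven connected graphs of minimum degree at least $2$, where $n=|V(G)|$, and described the extremal graphs. Bounds that imply $\fdom(G)\ge5/2$ were later found for cubic graphs~\cite{FYK} and, with eight exceptions, for connected $K_{1,6}$-free graphs of minimum degree at least $2$~\cite{AELTW}. Gadouleau, Harms, Mertzios, and Zamaraev~\cite{GHMZ} characterised the graphs with $\fdom(G)=2$. The strongest general bound known to us is the following. The family $\B$ consists of $C_4$, $K_{2,3}$, $C_7$, two $4$-cycles sharing a vertex, and four graphs obtained by adding chords to $C_7$.

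\begin{thm}[Chuet, Demaret, La, and Pirot \cite{CDLP}]\label{thm:old}
Every connected graph $G\notin\B$ of minimum degree at least $2$ has $\fdom(G)\ge5/2$.
\end{thm}

Problem~2 of~\cite{CDLP} asks for the graphs that attain this bound. We show that, outside small graphs, equality always has a local cause.

\begin{defi}
A \emph{trap} in $G$ is one of the following, where degrees are taken in $G$.
\begin{enumerate}[label=(T\arabic*),nosep]
\item A $5$-cycle on which no two consecutive vertices have degree at least $3$.
\item A $4$-cycle $uxyz$ in which $x,y,z$ have degree $2$.
\item An induced $4$-cycle with exactly one neighbour $t$ outside it, where $t$ is adjacent to at most three of its vertices.
\item Two $4$-cycles $uxyz$ and $ux'y'z'$ sharing only $u$, together with the edge $yy'$, where $x,z,x',z'$ have degree $2$ and $y,y'$ have degree $3$.
\item Two $5$-cycles $ua_1a_2a_3a_4$ and $ub_1b_2b_3b_4$ sharing only $u$, together with the edges $a_2b_2$ and $a_3b_3$, where $a_1,a_4,b_1,b_4$ have degree $2$ and $a_2,a_3,b_2,b_3$ have degree $3$.
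\end{enumerate}
\end{defi}

A \emph{hub} is a vertex of degree at least $3$. A \emph{suspended $k$-path} is a path of length $k$ between two distinct hubs whose inner vertices have degree $2$. Let $\Gamma(G)$ be the graph on the hubs of $G$ in which two hubs are adjacent if a suspended $2$-path or $3$-path joins them. Let $d(G)$ be the degeneracy of $\Gamma(G)$, with $d(G)=0$ if $\Gamma(G)$ has no edge. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $G$ be a connected graph of minimum degree at least $2$ on at least $11$ vertices. If $G$ contains a trap, then $\fdom(G)=5/2$. Otherwise,
\[\fdom(G)\ge\frac52+\frac{c}{d(G)+1}.\]
\end{thm}

Each edge of $\Gamma(G)$ uses its own vertex of degree $2$, so $d(G)\le\sqrt{2n}$. Moreover $d(G)\le5$ if $G$ is planar. If $G$ has minimum degree at least $3$, then $d(G)=0$ and $G$ has no trap. We obtain the following.

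\begin{cor}\label{cor:main}
There is $c'>0$ such that every connected graph $G$ on $n\ge11$ vertices satisfies the following.
\begin{enumerate}[label={\rm(\roman*)},nosep]
\item If $\fdom(G)>5/2$, then $\fdom(G)\ge5/2+c'/\sqrt n$.
\item If $\fdom(G)>5/2$ and $G$ is planar, then $\fdom(G)\ge5/2+c'$.
\item If $G$ has minimum degree at least $3$, then $\fdom(G)\ge5/2+c'$.
\end{enumerate}
\end{cor}

The closest unweighted result is due to Henning, Schiermeyer, and Yeo~\cite{HSY}. Their \emph{special cycles} and \emph{bad cut-vertices} are our traps (T1) and (T3). They show that a connected graph of minimum degree at least $2$ on $n\ge14$ vertices with neither of these has $\gamma(G)\le3n/8$. With weights, three more traps appear, and the gap is no longer bounded away from zero.

\paragraph{Complexity} It is asked in~\cite{CDLP} whether deciding $\fdom(G)\ge r$ turns from polynomial to NP-hard at a sharp threshold, and any such threshold is placed in $[5/2,3]$. The next result leaves $5/2$ as its only possible value.

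\begin{thm}\label{thm:NP}
One can decide in polynomial time whether $\fdom(G)>5/2$. For every rational $r\in(5/2,3)$, it is NP-hard to decide whether $\fdom(G)\ge r$.
\end{thm}

\subsection*{Outline and terminology}

A \emph{$2$-vertex} is a vertex of degree $2$. A cycle is \emph{pendant} if it contains exactly one hub, called its \emph{root}. The \emph{tip} of a pendant $4$-cycle is the vertex opposite its root. We write $\Theta_{a,b,c}$ for the union of three internally disjoint paths of lengths $a,b,c$ with common endpoints. All implicit constants are absolute. We often \emph{pad} a random set, that is, we add vertices at random in order to raise their probabilities to given values.

Section~\ref{sec:upper} proves the upper bound for traps and discusses sharpness. Section~\ref{sec:lower} proves the lower bound of Theorem~\ref{thm:main}, and Section~\ref{sec:open} lists what remains open. Theorem~\ref{thm:NP} is proved in Appendix~\ref{app}.

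\section{Upper bounds on \texorpdfstring{$\fdom$}{FDOM} from traps}\label{sec:upper}

\begin{prop}\label{prop:traps}
If $G$ contains a trap, then $\fdom(G)\le5/2$.
\end{prop}

\begin{proof}
We give a non-zero weight $w$, supported on the trap, such that every dominating set $D$ has $w(D)\ge\frac25w(V(G))$.

For (T1) and (T3), give weight $1$ to the five vertices involved, including $t$ in (T3). No single one of them dominates all those that have no neighbour outside the five, so $w(D)\ge2$. For (T1) this is essentially \cite[Proposition~10]{CDLP}.

For (T2), give weight $2$ to $y$ and weight $1$ to $u,x,z$. If $y\notin D$, then $D$ contains two of $u,x,z$.

For (T4), give weight $2$ to $u,y,y'$ and weight $1$ to the other four vertices. If $u\in D$, then dominating $y$ and $y'$ costs at least $2$ more. If $u\notin D$, then each of the two cycles contributes at least $2$.

For (T5), give weight $2$ to $u$ and weight $1$ to the other eight vertices. If $u\in D$, then two more vertices are needed to dominate the cycle $a_2a_3b_3b_2$. If $u\notin D$, then $D$ meets each of the edges $a_1a_2$, $a_3a_4$, $b_1b_2$, $b_3b_4$.
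\end{proof}

The cycle $C_{10}$ has no trap and $\fdom(C_{10})=5/2$, so the number $11$ in Theorem~\ref{thm:main} cannot be lowered. For $m\ge2$, the graph $G_m$ of \cite[Proposition~12]{CDLP} has girth $6$, hence no trap. It has $3m^2+m$ vertices, $\Gamma(G_m)=K_{2m}$, and
\[\fdom(G_m)=\frac52+\frac1{4m-2}=\frac52+\frac1{2d(G_m)}.\]
Thus Theorem~\ref{thm:main} and Corollary~\ref{cor:main}(i) are optimal up to the constants.

\section{Lower bound on \texorpdfstring{$\fdom$}{FDOM} of graphs with no trap}\label{sec:lower}

As in~\cite{MS}, we pass to an edge-minimal connected spanning subgraph. We first show that a nearly extremal weight on this subgraph is close to one of a rigid form, which we call tidy. We then use the deleted edges to find a light dominating set for every tidy weight.

\subsection{Preliminary definitions}

The \emph{gain} of a weight $w$ on $G$ is
\[g_G(w):=\tfrac25w(V(G))-\gamma_w(G).\]
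It is non-negative when Theorem~\ref{thm:old} applies, it does not decrease when edges are added, and $|g_G(w)-g_G(w')|\le\|w-w'\|_1$. An \emph{adjustment} replaces $w$ with a weight $w'$ such that $\|w-w'\|_1=O(g_G(w))$. Then $g_G(w')=O(g_G(w))$, so a bounded sequence of adjustments is an adjustment. If the gain is zero, an adjustment changes nothing. We write $Z$ for the set of vertices whose current weight is zero.

A graph is \emph{lean} if it is connected, has minimum degree at least $2$, has at least $11$ vertices, and every edge between two hubs is a bridge. The \emph{pieces} of a lean graph $H$ are the following vertex sets.
\begin{itemize}[nosep]
\item For $k\in\{2,3\}$, the inner vertices of a suspended $k$-path that lies on a cycle form a \emph{$k$-link}. Its \emph{ends} are the endpoints of the path, and we say that they are \emph{linked}.
\item A pendant cycle $ua_1a_2a_3a_4$ with root $u$ gives the \emph{pentagon} $\{a_1,\dots,a_4\}$, with end $u$.
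\item A pendant cycle $uxyz$ whose root $u$ has degree at least $4$ gives the \emph{square} $\{x,y,z\}$, with end $u$.
\item A pendant cycle $uxyz$ whose root $u$ has degree $3$ gives the \emph{key} $\{u,x,y,z\}$. Its end is the third neighbour of $u$.
\end{itemize}
The last three kinds are the \emph{pendant pieces}, and we keep the above names for their vertices. The pieces are pairwise disjoint, and all ends belong to the set $S$ of vertices that lie in no piece. A \emph{hammock} consists of a $2$-link and a $3$-link with the same ends. A \emph{unit} is a hammock or a pendant piece.

For a link $P$, put $\omega_P:=w(P)/|P|$. Let $\eps_P:=-1$ if $P$ is a $2$-link and $\eps_P:=1$ if it is a $3$-link. Let $J_{uv}$ be the sum of $\eps_P\omega_P$ over the links with ends $u,v$. For signs $\sigma\in\{-1,1\}^S$, put
\[E(\sigma):=\sum_{\{u,v\}}J_{uv}\sigma_u\sigma_v .\]

Suppose that some vertices of $S$ have been \emph{chosen}. A \emph{state} of a piece is a subset of it, and its \emph{default states} are as follows.
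\begin{center}
\begin{tabular}{lll}
\toprule
piece & no end chosen & all ends chosen\\
\midrule
$2$-link $\{z\}$ & $\{z\}$ & $\emptyset$\\
$3$-link $\{x,y\}$ & $\{x\}$, $\{y\}$ & $\emptyset$\\
pentagon & $\{a_1,a_3\}$, $\{a_2,a_4\}$ & $\{a_2\}$, $\{a_3\}$\\
square & $\{x,z\}$ & $\{x\}$\\
key & $\{u,x\}$, and also $\{u,y\}$ if $w(y)=w(x)$ & $\{y\}$\\
\bottomrule
\end{tabular}
\end{center}
If exactly one end of a link is chosen, the default state is empty for a $2$-link, and is the neighbour of the unchosen end for a $3$-link. Together with the chosen vertices, a piece in a default state dominates itself, and a unit whose pieces are in default states dominates its ends.

To \emph{choose according to $\sigma$} is to choose $\sigma^{-1}(1)$, $\sigma^{-1}(-1)$, or $\emptyset$, with respective probabilities $\frac25,\frac25,\frac15$. If default states are then picked uniformly and independently, a link $P$ with ends $u,v$ has expected weight
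\begin{equation}\label{eq:link}
\tfrac25w(P)-\tfrac15\eps_P\omega_P\sigma_u\sigma_v .
\end{equation}

\begin{defi}
A weight $w$ on a lean graph $H$ is \emph{tidy} if the following hold.
\begin{enumerate}[label=(W\arabic*),nosep]
\item It is constant on each link and on each pentagon. On each square, $w(y)=2w(x)=2w(z)$. On each key, $w(u)=w(x)=w(z)\le w(y)\le2w(x)$.
\item For every $u\in S\setminus N_H[Z]$:
\begin{enumerate}[label=(\alph*),nosep]
\item $u$ is an end of a piece, and every edge at $u$ is a bridge or leads to a piece;
\item if $u$ is an end of a link, then it is an end of a hammock;
\item if $u$ is linked to at most two vertices, then $J_{uv}=0$ for all $v$.
\end{enumerate}
\end{enumerate}
\end{defi}

If $w$ is tidy, every vertex of $S\setminus N_H[Z]$ is an end of a unit. Hence the chosen vertices, the default states, and $Z$ form a dominating set of $H$, which we call the \emph{default set}. By (W1), each pendant piece $P$ has expected weight $\frac25w(P)$. So, when we choose according to $\sigma$, the default set has expected weight
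\begin{equation}\label{eq:default}
\tfrac25w(V(H))-\tfrac15E(\sigma).
\end{equation}

\subsection{Technical tools}

A set \emph{serves} a vertex $v$ if it contains a neighbour of $v$ but not $v$. Besides Theorem~\ref{thm:old}, we take the following facts from~\cite{CDLP}.
\begin{enumerate}[label=(F\arabic*)]
\item (Propositions 5 and 6.) One has $\fdom(C_\ell)=\ell/\lceil\ell/3\rceil$, and $\fdom(K_{2,k})=3-2/k$ for $k\ge2$.
\item (Proof of Lemma 19.) A path of length at least $7$ has two random subsets that dominate its inner vertices and contain each vertex with probability at most $3/8$. In the first the two endpoints always appear together, and in the second they never do.
\item (Theorem 21 and its proof.) Let $F\ne K_1$ be connected, with all vertices other than $v$ of degree at least $2$. Some random set contains each vertex with probability $2/5$, dominates $V(F)\setminus\{v\}$, and serves $v$ with probability at least $s$. Here $s=1/5$ if $F=C_4$; $s=2/5$ if $\deg(v)=1$ or $F\in\B\setminus\{C_4\}$; and $s=3/5$ otherwise.
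\end{enumerate}
We also need an iterated form of \cite[Lemma~17]{CDLP}.

\begin{lemma}\label{lem:glue}
For each block $B$ of a connected graph $H$, let $D_B\subseteq V(B)$ be a random set that dominates the vertices of $B$ other than cut-vertices of $H$. Suppose that each cut-vertex $v$ has the same probability $p_v$ in all its blocks, and that the probabilities with which they serve $v$ sum to at least $1-p_v$. Then the sets $D_B$ can be coupled so that they agree on cut-vertices and their union dominates $H$.
\end{lemma}

\begin{proof}
Proceed along the block tree. At a cut-vertex $v$, identify the events $v\in D_B$. On their common complement, arrange the events ``$D_B$ serves $v$'' so that they cover it. Then sample each new block conditionally on whether it contains $v$, serves $v$, or does neither.
\end{proof}

The next lemma is in the spirit of the lower bounds for weighted maximum cuts of Poljak and Turz\'ik~\cite{PT}.

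\begin{lemma}\label{lem:signs}
For each $u\in S$ let $L_u\subseteq S\setminus\{u\}$, so that $v\in L_u$ or $u\in L_v$ whenever $J_{uv}\ne0$. Then
\[\max_\sigma E(\sigma)\ge\frac18\sum_{u:\,L_u\neq\emptyset}\frac1{|L_u|}\sum_{v\in L_u}|J_{uv}|.\]
\end{lemma}

\begin{proof}
Start with independent uniform signs, and make each vertex active independently with probability $1/2$. Each active $u$ with $L_u\neq\emptyset$ picks a uniform $v\in L_u$. If $v$ is inactive, then $u$ \emph{copies} $v$: it takes the sign $\sigma_v$ if $J_{uv}\ge0$, and $-\sigma_v$ otherwise.

Fix $u,v$ with $J_{uv}\ne0$. Let $q$ be the sum of $1/|L_u|$, counted if $v\in L_u$, and $1/|L_v|$, counted if $u\in L_v$. One of $u,v$ copies the other with probability $q/4$. They can copy the same vertex only if both lists are non-empty, and then do so with probability $|L_u\cap L_v|/(8|L_u||L_v|)\le q/8$. In all other cases their signs are independent. Hence $J_{uv}\sigma_u\sigma_v$ has expectation at least $|J_{uv}|q/8$.
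\end{proof}

A \emph{star} consists of a centre $o$ and its $k\ge3$ neighbours, each of degree $2$; the other neighbours of these $k$ vertices are its \emph{ends}. To \emph{shrink} a path of length $4$, $5$, or $6$ is to replace it with a path of length $2$, $2$, or $3$, respectively.

\begin{lemma}\label{lem:local}
There is $c_0>0$ such that the following hold for every weight $w$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $R$ be a star with centre $o$. Any random set of ends that contains each end with probability $2/5$ can be extended into $R$ so as to dominate $R$, at expected cost at most $\frac25w(R)-c_0w(R\setminus\{o\})$.
\item Let $R$ be the interior of a path $x_0\dots x_\ell$ with $\ell\ge4$. At least one of the following can be done at expected cost at most $(\frac25-c_0)w(R)$.
\begin{enumerate}[label={\rm(\alph*)},nosep]
\item Extend into $R$, so as to dominate $R$, any random subset of $\{x_0,x_\ell\}$ in which both probabilities are $2/5$.
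\item For $\ell\le6$, take any random subset of the shrunk path that dominates its interior and has all probabilities at most $2/5$. Trade its inner vertices for a subset of $R$, so that $R$ is dominated and no endpoint ceases to be dominated.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a\le2/5$ be the probability that all ends are present. In that event, add a uniform neighbour of $o$. Otherwise, add $o$ with probability $\theta:=\frac2{5(1-a)}\ge\frac25(1+a)$. If $o$ is not added, add the neighbours of $o$ whose ends are absent. Then $o$ has probability $2/5$, and each of its neighbours has probability at most
\[\tfrac35(1-\theta)+\tfrac a3\le\tfrac9{25}+\tfrac{7a}{75}\le\tfrac{149}{375}<\tfrac25.\]

(ii) As in \cite[Lemma~18]{CDLP}, the joint law of the endpoints in (a) is a mixture of two laws. In one they always appear \emph{together}, and in the other they are \emph{exclusive}. For $\ell\ge7$, (a) follows from (F2) by padding the endpoints.

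Let $\ell\le6$. A uniform residue class of indices modulo $3$, padded at the endpoints, costs $w(R)/3$. This handles the exclusive law for $\ell\in\{4,5\}$, and the other law for $\ell=6$. For the remaining law we use the following table, in which sets are written as lists of indices. The entries of a row are equally likely.
\begin{center}
\begin{tabular}{clcl}
\toprule
$\ell$ & endpoints present & probability & set added\\
\midrule
4 & both & $2/5$ & $1$,\ $3$\\
 & none & $3/5$ & $2$,\ $2$,\ $13$\\
5 & both & $2/5$ & $2$,\ $3$\\
 & none & $3/5$ & $13$,\ $24$,\ $14$\\
6 & $x_0$ & $2/5$ & $34$,\ $35$,\ $14$,\ $25$\\
 & $x_6$ & $2/5$ & $23$,\ $13$,\ $14$,\ $25$\\
 & none & $1/5$ & $14$,\ $25$\\
\bottomrule
\end{tabular}
\end{center}
Every inner vertex has probability $2/5$. So taking the lightest entry of each row costs less than $\frac25w(R)$, unless within each row all entries have the same weight. This forces $w$ to be proportional to $(1,2,1)$ on $R$ if $\ell=4$, and constant on $R$ if $\ell\in\{5,6\}$.

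For these weights we use (b). Let $\ell\in\{4,5\}$, and scale so that $w(R)=4$. If the new inner vertex is present, take $\{x_1,x_{\ell-1}\}$. Otherwise an endpoint is present, and we take the vertex at distance $3$ from it. The expected cost is at most $7/5<8/5$. Let $\ell=6$, and scale so that $w(R)=5$. Take $\{x_1,x_4\}$, $\{x_2,x_5\}$, $\{x_1,x_2,x_5\}$, or $\{x_3\}$, according as only the first, only the second, both, or neither of the new inner vertices is present. The expected cost is at most $9/5<2$.

Thus, on the simplex $w(R)=1$, the smaller of two continuous bounds on the cost is everywhere less than $2/5$. Compactness gives $c_0$.
\end{proof}

\subsection{Reduction to tidy weights}

Let $B$ be a $2$-connected block of a lean graph $H$, possibly with a distinguished hub called its root. The hubs of $H$ are independent in $B$. Suppose that $B$ is not isomorphic to $K_{2,k}$ for any $k\ge2$. Let $B^*$ be obtained by deleting all but one of the $2$-links between each pair of hubs. We call the deleted vertices \emph{twins} of the one that is kept. The two hubs are also joined by a path that avoids these links, so $B^*$ is $2$-connected. Moreover, $B^*$ has no $4$-cycle. A subset of $B^*$ \emph{lifts} to $B$ by adding the twins of its members, and this preserves domination.

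The \emph{nodes} of $B^*$ are its vertices of degree at least $3$, together with the root. If $B^*$ is not a cycle, the nodes cut it into paths of length at least $2$, which we call \emph{threads}. A thread is \emph{long} if its length is at least $4$. The interior of any other thread is a link of $H$. A node other than the root is \emph{weak} if it has degree $3$ or $4$ in $B^*$ and all its threads have length $2$. A \emph{reducible set} is the interior of a long thread, or the star centred at a weak node. Deleting one reducible set from $B^*$ leaves a connected graph in which only the root can have degree less than $2$.

\begin{prop}\label{prop:tidy}
If a lean graph $H$ has a pendant triangle, then every weight on $H$ can be adjusted to a tidy one.
\end{prop}

\begin{proof}
Root the block tree at a pendant triangle. The root of any other block is its cut-vertex closest to that triangle. A block is \emph{main} if it is not a bridge, a pendant $4$-cycle, or a pendant $5$-cycle.

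A random subset of a block is \emph{admissible} if it contains each cut-vertex with probability $2/5$, dominates the other vertices, serves the root with probability at least $1/5$, and serves every other cut-vertex with probability at least $2/5$. An admissible subset of the triangle always dominates its root. So admissible sets for all blocks can be glued by Lemma~\ref{lem:glue}.

The blocks that are not main have \emph{standard} admissible sets, in which every vertex has probability $2/5$. On a bridge, the two vertices are exclusive. On a pendant $5$-cycle, we take a uniform non-adjacent pair. On a pendant $4$-cycle, we take $\{y\}$ with probability $2/5$, and each of $\{u,x\}$, $\{u,z\}$, $\{x,z\}$ with probability $1/5$.

Call a hub \emph{easy} in a main block $B$ if, within $B$, it is an end of a hammock or is adjacent to a $2$-vertex of weight zero.

\begin{claim}\label{cl:long}
After an adjustment, the following holds in each main block $B$. Every $2$-vertex of $H$ outside the links has weight zero. Every hub other than the root is easy, or is an end of at least three links of $B$, and of at least five if they are all $2$-links.
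\end{claim}

\begin{proofclaim}
We define a set $L$ of $2$-vertices of $H$ in $B$. If $B\cong K_{2,k}$, or if $B^*$ is a cycle of length other than $5$, then $L$ contains them all. If $B^*$ is a $5$-cycle, then $L=\emptyset$; here $B$ has exactly two hubs, and they are the ends of a hammock. Otherwise, $L$ consists of the $2$-vertices of $H$ in reducible sets, together with their twins. Setting $w$ to zero on $L$ gives the stated properties. To see that doing so in all blocks is an adjustment, it suffices to find an admissible subset of $B$ whose probabilities are at most $2/5$, and at most $2/5-\Omega(1)$ on $L$.

Let $r$ be the root. If $B\cong K_{2,k}$, let $y$ be its other hub and $M$ its set of $2$-vertices. Take $\{y\}$ with probability $2/5$, take $M$ with probability $1/5$, and otherwise take $\{r,m\}$ for a uniform $m\in M$. If $k=2$, then $y$ is a cut-vertex, and we omit $m$ half of the time. Each vertex of $M$ has probability at most $1/3$, as required.

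In the other cases it suffices to find a random subset of $B^*$ with the required bounds that dominates all vertices but $r$. Indeed, we then lift it and pad the cut-vertices. The root is served with probability at least $1/5$, because it has a neighbour of degree $2$ that is always dominated. If $B^*$ is a cycle, use residue classes for lengths $3$ and $6$, the standard set for length $5$, and (F2) for larger lengths.

Suppose that $B^*$ is not a cycle. By the minimax theorem, we may fix a weight $w'$ on $B^*$ and look for such a set of weight at most $\frac25w'(V(B^*))-\Omega(w'(L\cap V(B^*)))$. We will apply Theorem~\ref{thm:old} to graphs in which only $r$ may have degree less than $2$, and in which each component contains $r$ or has at least $8$ vertices. After a triangle is attached at $r$, no component belongs to $\B$. So such a graph has a random subset, with all probabilities equal to $2/5$, that dominates all vertices but $r$.

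First, shrink simultaneously all the long threads for which Lemma~\ref{lem:local}(ii)(b) holds. This saves $c_0$ times the total weight of their interiors.

Next, let $R$ be any other reducible set. For each of its at most four neighbours $v$, fix a connected subgraph of $B^*-R$ on at most $8$ vertices that contains $v$. We require that it contains two edges at $v$ unless $v=r$, and that it contains $r$ or has exactly $8$ vertices. Say that $R$ \emph{needs} another reducible set if the latter meets $R$ or one of these subgraphs. Each vertex lies in at most two reducible sets, so each set needs $O(1)$ others. The sets can therefore be split into $O(1)$ classes, within which no set needs another. Deleting a whole class leaves a graph of the kind described above, and Lemma~\ref{lem:local} extends its random subset to each deleted set. The best of these $O(1)$ constructions gives the required saving.
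\end{proofclaim}

\begin{claim}\label{cl:energy}
For this adjusted weight, $g_H(w)\ge\frac1{25}\max_\sigma E(\sigma)$.
\end{claim}

\begin{proofclaim}
In a main block $B$, pick signs that maximise the contribution $E_B$ of its links to $E$. For a hub $h$, let $E_h$ be the contribution of the links of $B$ at $h$. Flipping $\sigma_h$ shows that $E_h\ge0$, and clearly $\sum_hE_h=2E_B$. Choose hubs according to $\sigma$, put the links in random default states, and add all $2$-vertices of weight zero. Every easy hub is dominated.

In the outcome of probability $1/5$ in which we choose $\emptyset$, we coordinate the $3$-links. View them as edges, and orient them so that in-degree and out-degree differ by at most one at each hub. With equal probability, take in every $3$-link the vertex next to its head, or in every $3$-link the vertex next to its tail. This preserves~\eqref{eq:link}. It also dominates every hub, since a hub that is not easy is an end of a $2$-link or of two $3$-links. In particular the root is served with probability at least $1/5$.

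In the other two outcomes, if a hub $h$ other than the root is undominated, we add its lightest neighbour in $B$, of weight $m$ say. A link $P$ from $h$ to $v$ with $\eps_P\sigma_h\sigma_v=-1$ always dominates $h$. So we may assume that there is no such link, and then $E_h$ is the sum of $\omega_P$ over the links of $B$ at $h$. If $j$ of them are $3$-links, then $h$ is undominated with probability at most $\frac252^{-j}$. We have $\omega_P\ge m$ for a $2$-link and $\omega_P\ge m/2$ for a $3$-link. By Claim~\ref{cl:long},
\[E_h\ge5m\ \text{ if }j=0,\qquad E_h\ge\tfrac52m\ \text{ if }j=1,\qquad E_h\ge\tfrac32m\ \text{ if }j\ge2.\]
In each case the repair at $h$ has expected cost at most $\frac2{25}E_h$. By~\eqref{eq:link}, we obtain an admissible set that saves at least $\frac15E_B-\frac4{25}E_B=\frac1{25}E_B$. Gluing these sets with the standard ones proves the claim.
\end{proofclaim}

Apply Lemma~\ref{lem:signs} with $L_u$ the set of vertices linked to $u$. Together with Claim~\ref{cl:energy}, it shows that the next two changes form an adjustment. For each $u$ that is an end of a link but of no hammock, we set to zero the weight of its lightest link, which is at most $2\min_{v\in L_u}|J_{uv}|$. For each $u$ with $|L_u|\le2$ and each $v\in L_u$, we lower the weights of the links between $u$ and $v$ until $J_{uv}=0$, which costs at most $2|J_{uv}|$. Now (W2)(b) and (c) hold, and every hub of a main block is easy in some main block.

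Let $T$ be the set of vertices that are incident only with bridges and are not ends of keys.

\begin{claim}\label{cl:pendant}
A further adjustment, which preserves every $J_{uv}$, ensures \textup{(W1)} and $T\subseteq Z$.
\end{claim}

\begin{proofclaim}
We glue once more. In a main block, choose hubs according to uniformly random signs, use the lightest default states, and add the $2$-vertices of weight zero. This saves $\frac15|w(x)-w(y)|$ on each $3$-link $\{x,y\}$.

On each pendant $4$-cycle or $5$-cycle, start from the standard set, and move probability $1/15$ from one set to another in the most profitable of the following ways. On a $5$-cycle we allow any move between non-adjacent pairs that agree on the root. On a $4$-cycle we allow
\[\{u,x\}\leftrightarrow\{u,z\},\qquad\{u,x\}\to\{u,y\},\qquad\{y\}\to\{x,z\},\]
as well as $\{x,z\}\to\{y\}$ for a square, and $\{u,x\}\leftrightarrow\{x,z\}$ for a key. Up to the factor $1/15$, the savings of these moves are the violations of linear conditions that are together equivalent to (W1). So the best saving is at least a constant times the change needed to achieve (W1) on the piece.

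The vertices of $T$ get probability $1/3$, which saves $w(T)/15$. The root of a key gets the probability $p\in[\frac13,\frac7{15}]$ given by its cycle. All other cut-vertices get probability $2/5$. The two vertices of a bridge are exclusive, so each is served by it with probability at least $1/3$.

We check the hypothesis of Lemma~\ref{lem:glue}. A hub of a main block or of a pendant $5$-cycle is always dominated by one of its blocks. A vertex on two bridges is served with total probability at least $2/3$. The root of a key is served with total probability $(\frac35-p)+\frac25$. Any other cut-vertex lies on a bridge and is the end of two squares, so it is served with total probability at least $\frac13+2\cdot\frac2{15}=\frac35$. The sum of all savings is therefore at most $g_H(w)$.
\end{proofclaim}

It remains to check (W2)(a). Every $2$-vertex of $S$ that lies on a cycle has weight zero. So, if $u\in S\setminus N_H[Z]$, every edge at $u$ that is not a bridge leads to a piece. If all edges at $u$ are bridges, then $u$ is the end of a key, since $u\notin T$.
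\end{proof}

To reach the exact threshold of $11$ vertices, we also need a version without the triangle.

\begin{lemma}\label{lem:closed}
If $H$ is lean, $w$ is everywhere positive, and $g_H(w)=0$, then $w$ is tidy.
\end{lemma}

\begin{proof}
Say that a random dominating set has \emph{slack} if its probabilities are at most $2/5$ and one of them is smaller. By hypothesis, $H$ has no such set.

\paragraph{Case 1: some hub $v$ is a cut-vertex but not the root of a key.} Split $H$ at $v$ into connected graphs $H_1,H_2$, and let $s_1,s_2$ be given by (F3). If $s_1+s_2\le3/5$, then one side is $C_4$, and the other belongs to $\B$ or has $v$ as a leaf. Then $H$ has at most $10$ vertices or $v$ is the root of a key. Hence $s_1+s_2>3/5$.

Let $\alpha_i$, $\beta_i$, $\eta_i$ be the least weight of a set $X\subseteq V(H_i-v)$ such that, respectively, $X\cup\{v\}$ dominates $H_i$, $X$ dominates $H_i$, and $X$ dominates $H_i-v$. Put $\tau:=\frac25w(V(H))$ and $\Delta:=\tau-\eta_1-\eta_2$. As $\gamma_w(H)=\tau$, we have $w(v)+\alpha_1+\alpha_2\ge\tau$ and $\beta_i-\eta_i\ge\Delta$. By (F3),
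\[\tfrac25\alpha_i+\tfrac35\eta_i+s_i(\beta_i-\eta_i)\le\tfrac25w(V(H_i-v)).\]
Summing over $i$ gives $(s_1+s_2-\frac35)\Delta\le0$, so $\Delta\le0$.

Let $H^+$ be obtained by attaching a triangle at $v$, with weight zero on the two new vertices. It is lean and has the same pieces as $H$. Moreover
\[\gamma_w(H^+)=\min\{w(v)+\alpha_1+\alpha_2,\ \eta_1+\eta_2\}\ge\tau.\]
So $g_{H^+}(w)=0$, and $w$ is tidy on $H^+$ by Proposition~\ref{prop:tidy}. Only (W2) at $v$ remains to be checked in $H$. By~\eqref{eq:default} and Lemma~\ref{lem:signs}, $J$ vanishes identically, so every link lies in a hammock. The vertex $v$ is an end of a piece, since otherwise omitting it from the default set of $H^+$ would give a positive gain. An edge of $H$ from $v$ to $S$ is a bridge, by (W2) at its other endpoint.

\paragraph{Case 2: $H$ has a cut-vertex, and Case 1 fails.} Then $H$ consists of two keys joined by a path with at least three inner vertices. Use the standard sets on the keys, and give probability $1/3$ to the inner vertices of the path that are not ends of keys. Lemma~\ref{lem:glue} yields slack, a contradiction.

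\paragraph{Case 3: $H$ is $2$-connected.} By (F1), $H\not\cong K_{2,k}$. Consider $H^*$, with no root. Suppose that $H^*$ is a $5$-cycle, or that it is not a cycle and has no reducible set. Then the conclusion of Claim~\ref{cl:long} holds for every hub. The rest of the proof of Proposition~\ref{prop:tidy} applies to the single block $H$, and shows that $w$ is tidy.

We show that nothing else can occur. Give each vertex of $H^*$ the total weight of itself and its twins. By lifting, this positive weight has no positive gain on $H^*$. If $H^*$ is a cycle, it is therefore $C_7$ or $C_{10}$, by (F1). Otherwise, by Lemma~\ref{lem:local} and Theorem~\ref{thm:old}, each reducible set yields a graph of $\B$ when deleted or shrunk. Shrinking gives a $2$-connected graph with hubs, no two of them adjacent. In $\B$ this could only be $K_{2,3}$, which is impossible as $H^*$ has no $4$-cycle. So deleting any reducible set leaves $C_7$, the only graph of $\B$ with no $4$-cycle.

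If $H^*$ has a long thread, it is thus $\Theta_{2,5,\ell}$ or $\Theta_{3,4,\ell}$ with $\ell\ge4$. Deleting the other long thread shows that it is $\Theta_{2,5,5}$ or $\Theta_{3,4,4}$. Otherwise $H^*$ is $C_7$ with a star attached to three independent vertices. We find slack in each of the five cases.
\begin{itemize}
\item $H^*=C_{10}$. Take a uniform rotation of $\{0,1,4,7\}\subseteq\mathbb Z_{10}$, and lift it. Some vertex has a twin, which can be dropped whenever one of its neighbours is present as well.
\item $H^*=\Theta_{2,5,5}$. Use the same set on the $10$-cycle. It never contains two opposite vertices, so the eleventh vertex is needed with probability only $1/5$.
\item $H^*=C_7$. Since hubs are independent, at most two vertices have twins. So some hubs $u,v$ are joined by three $2$-links $m_1,m_2,m_3$. Let $ua_1a_2a_3a_4v$ be the rest of the cycle, and let $i\in\{1,2,3\}$ be uniform. Take $\{u,m_i,a_3\}$ and $\{v,m_i,a_2\}$ with probability $3/10$ each, $\{u,a_1,a_4\}$ and $\{v,a_1,a_4\}$ with probability $1/10$ each, and otherwise $\{m_1,m_2,m_3,a_1,a_4\}$. After lifting to the other twins, there is slack at $a_2$.
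\item $H^*=\Theta_{3,4,4}$, with paths $upqv$, $uxyzv$, $ux'y'z'v$. Take $\{u,v,x,x'\}$, $\{u,q,z,z'\}$, $\{p,y,z,y'\}$ with probabilities $\frac15,\frac25,\frac25$, and apply a uniform automorphism. All probabilities are $2/5$. Some vertex has a twin, and as hubs are independent we may assume that it is $x$. This twin can be dropped when $u$ is present.
\item $H^*$ is a subdivision of the complete graph on $\{u,v,a,b\}$, where $uv$ becomes $upqv$ and every other edge $e$ receives one vertex $m_e$. Then $\{u,v,m_{ab}\}$, $\{a,p,m_{ub},m_{vb}\}$, and $\{b,q,m_{ua},m_{va}\}$ are disjoint dominating sets.\qedhere
\end{itemize}
\end{proof}

\subsection{The gain of a tidy weight}

Let $G$ be connected, of minimum degree at least $2$, and on at least $11$ vertices. Among its connected spanning subgraphs of minimum degree at least $2$, a \emph{skeleton} is one that minimises first the number of edges, then the number of pendant $4$-cycles, and then the number of bridges. A skeleton $H$ is lean. The edges of $G$ outside $H$ are called \emph{extra}, and they join \emph{extra neighbours}.

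\begin{prop}\label{prop:gain}
If $G$ has no trap and $w$ is tidy on a skeleton $H$ of $G$, then
\[w(V(G))=O\big((d(G)+1)\,g_G(w)\big).\]
\end{prop}

\begin{proof}
Pieces refer to $H$, and adjustments refer to $g_G$. A piece is \emph{dead} if it is contained in $Z$, and \emph{live} otherwise. To \emph{kill} a piece is to set its weights to zero, which preserves tidiness. We will kill every piece except the links that meet no extra edge.

\begin{claim}\label{cl:swap}
The following hold.
\begin{enumerate}[label={\rm(\roman*)},nosep]
\item Let $ps$ be an extra edge between distinct pieces $P\ni p$ and $Q\ni s$, each a link or a pentagon. If $u\in N_H(p)\cap S$ and $u'\in N_H(s)\cap S$ are distinct, then $u'$ is not an end of $P$, and $P$ lies in no unit.
\item In a pendant $4$-cycle, $x$ and $z$ have no extra neighbour.
\item The tip of a square with end $u$ has no extra neighbour in $N_H(u)$.
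\item Let a key have root $u$ and end $t$, with $N_H(t)=\{u,r\}$. Then no vertex of $N_H(r)$ that lies in a link or a pentagon is an extra neighbour of $u$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
(i) The graph $H+ps-pu-su'$ has minimum degree at least $2$ and fewer edges than $H$, so it is disconnected. Neither $pu$ nor $su'$ is a bridge of $H$. If $u'$ is an end of $P$, then $su'$ lies on a cycle through $P$ in $H+ps-pu$, a contradiction. If it is not, and $P$ lies in a unit, then $pu$ lies on the $5$-cycle of that unit in $H-su'$, again a contradiction.

(ii) and (iii) Let $s$ be such a neighbour, of $x$ or of $y$ respectively. Replace $ux$ with $xs$ in the first case, and $us$ with $ys$ in the second. This keeps the graph connected and of minimum degree at least $2$. It destroys a pendant $4$-cycle and creates none.

(iv) Let $s$ be such a vertex, and replace $rs$ with $us$. The edge $rs$ was on a cycle, and every cycle through it can be rerouted along $rtus$. So no bridge is created, while $rt$ and $tu$ cease to be bridges. Every cycle through $rt$ or $us$ has length at least $5$, so no pendant $4$-cycle is created.
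\end{proofclaim}

An end $u$ of a piece $P$ is \emph{covered} if $u\in N_H[Z]$, or if $u$ is an end of a unit that does not contain $P$. We record two observations. The first follows from (W2), and the second from Claim~\ref{cl:swap}(ii) and the list of default states.
\begin{enumerate}[label=(O\arabic*)]
\item If an end $u$ of $P$ is not covered, then $P$ lies in a unit. If moreover $P$ is pendant, then the edges of $H$ at $u$ that do not lead to $P$ are bridges to $S$, and there is at least one.
\item Let $s$ lie in a piece and have an extra neighbour, and suppose that $s$ is not a tip. If no vertex of $N_H(s)\cap S$ is chosen, then $s$ belongs to a default state.
\end{enumerate}

A \emph{patch} for a piece $P$ prescribes, for $O(1)$ vertices of $S$, whether they are chosen. It also prescribes states for $O(1)$ pieces, including $P$, whose ends are among these vertices. It may in addition \emph{buy} one vertex. We impose two conditions. First, no prescribed state is heavier than the corresponding default states. Second, every piece in a non-default state is dominated in $G$, along with its ends, by the vertices that the patch chooses, puts in states, or buys, together with $Z$. The \emph{saving} of the patch is the default weight of $P$, minus the weight of its prescribed state and of any vertex bought.

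\begin{claim}\label{cl:patch}
Given at most one patch for each piece, all with non-negative savings, the total saving is $O(g_G(w))$.
\end{claim}

\begin{proofclaim}
Choose according to uniformly random signs, and let each piece independently draw a uniformly random state. A patch is \emph{realised} if these random choices agree with all its prescriptions. This has probability $\Omega(1)$. The pieces that occur in a realised patch keep the state that they drew, and the others take default states. Add the chosen vertices, $Z$, and the vertices bought by realised patches.

Pieces in non-default states, and their ends, are dominated by the definition of a patch. Every other vertex is dominated as in the default set. Compared with the default set, the weight drops by at least the total saving of the realised patches. The claim follows from~\eqref{eq:default}, since $E(\sigma)$ has mean zero.
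\end{proofclaim}

In particular, killing all pieces $P$ that have a patch with saving $\Omega(w(P))$ is an adjustment. We describe patches with the following conventions. Ends are unchosen unless stated otherwise. A covered end is dominated by $Z$, or by prescribing default states on a unit that covers it. To \emph{supply} a vertex $s$ is to do nothing if $s\in Z$, and otherwise to choose $s$ if $s\in S$, or to prescribe a state containing $s$ if it lies in a piece.

\begin{claim}\label{cl:squares}
After an adjustment, all squares are dead and $w$ is constant on each key.
\end{claim}

\begin{proofclaim}
Let $P$ be a square or a key, with cycle $uxyz$. Since there is no trap (T2), Claim~\ref{cl:swap}(ii) shows that $y$ has an extra neighbour $s$. Call two tips \emph{siblings} if they belong to squares with the same end. Suppose that $s\in Z$, or that $s$ is not a sibling of $y$. We build a patch that uses only $u$ on the cycle. For a square, this means that $u$ is chosen and the state is empty. For a key, the state is $\{u\}$, whether or not its end is chosen. The saving is at least $w(y)-w(x)$. It remains to supply $s$, and we may assume that $s\notin Z\cup S\cup\{u\}$.

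If $s$ is not a tip, use (O2), which applies by Claim~\ref{cl:swap}(iii). If $s$ is the tip of a key, choose the end of that key. If $s$ is the tip of a square $Q$, then the end $u'$ of $Q$ is not $u$. Leave $u'$ unchosen and give $Q$ the state $\{s\}$, which has the default weight. If $u'$ is the end of $P$, then $u$ dominates it. Otherwise $u'$ is a covered end of $Q$, or by (O1) it has a neighbour in $S$, which we choose.

By Claim~\ref{cl:patch}, we may lower $w(y)$ to $w(x)$ in every key, and kill every square that has such a patch. Let $F$ be the graph on the tips of squares formed by the edges between siblings. The squares isolated in $F$ are now dead. In a component of order $2$, at least one square is dead, as there is no trap (T4). A second round of patches kills the other.

The remaining components of $F$ have a spanning forest whose trees all have at least three vertices; take one with fewest edges. Its trees contain no path on six vertices. So each consists of a vertex $o$, a set $A$ of at least two neighbours of $o$, and a set $A'$ of further neighbours of $A$. We argue as for Roman domination (compare~\cite{CKPW}). Let $\lambda:=w/2$ on the tips. When the common end of the squares is chosen, modify the default set as follows. Select a set $Y$ in the tree. Give each square with tip $y\in Y$ the state $\{y\}$, and give the empty state to the other squares whose tips have a neighbour in $Y$ in the tree. Taking for $Y$ the vertex $o$, the set $A$, or the lightest vertex of $A$ saves at least
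\[\lambda(A)-\lambda(o),\qquad\lambda(o)+\lambda(A')-\lambda(A),\qquad\lambda(o)-\tfrac12\lambda(A),\]
respectively. With coefficients $4,1,4$, these sum to $\lambda(o)+\lambda(A)+\lambda(A')$, so one of them is at least a ninth of that total. This can be done in all trees at once. Hence these squares have total weight $O(g_G(w))$, and we kill them.
\end{proofclaim}

From now on, (O2) also holds for the tips of keys, and hence for every vertex of a live piece that has an extra neighbour.

\begin{claim}
After an adjustment, all keys are dead.
\end{claim}

\begin{proofclaim}
Let $P$ be a key with end $t$, which we leave unchosen. A state with one vertex saves $w(P)/4$. If $uy\in E(G)$, use the state $\{u\}$. Otherwise, since there is no trap (T3), $y$ or $u$ has a neighbour $s\notin P\cup\{t\}$. If $y$ has one, use $\{u\}$ and supply $s$ by (O2).

If $u$ has one, use $\{y\}$ and supply $s$. It remains to dominate $t$, and we may assume that $t$ is not covered. By (O1), $t$ has a neighbour $r\in S$ in $H$. Choosing $r$ completes the patch, unless $s$ lies in a live piece and $rs\in E(H)$. The edges of $H$ at $t$ are bridges, so this failure occurs for at most one $r$. Thus a first round kills all keys except those for which $N_H(t)=\{u,r\}$ and the failure occurs. For these, Claim~\ref{cl:swap}(ii) and (iv) show that $s$ is the root of a key with end $r$. As $H$ has more than $10$ vertices, $\deg_H(r)\ge3$, so that key died in the first round. A second round kills $P$.
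\end{proofclaim}

\begin{claim}\label{cl:links}
After an adjustment, no live link meets an extra edge, and in a live pentagon the only possible extra edge at $a_1$ or $a_4$ is $a_1a_4$.
\end{claim}

\begin{proofclaim}
Let $ps$ be an extra edge that violates the statement, with $p$ in the live piece $P$. Let $u$ be an end of $P$ adjacent to $p$ in $H$. If $P$ is a link, let $v$ be its other end; give $P$ the empty state, and choose $v$ exactly when $P$ is a $3$-link. If $P$ is a pentagon, say with $p=a_1$, give it the state $\{a_3\}$. In all cases $u$ is unchosen, and we save $w(p)$.

Suppose that $P$ is a link in no hammock. Both its ends are covered, by (O1). If $s$ lies in a live piece, then $sv\notin E(H)$ by Claim~\ref{cl:swap}(i). So we can supply $s$, and the patch is complete.

Suppose now that $P$ lies in a unit. If $P$ is a $2$-link, we dominate $v$ by a default state of a $3$-link with ends $u,v$. If $s$ lies in another live piece, then by Claim~\ref{cl:swap}(i) we have $N_H(s)\cap S\subseteq\{u\}$. If $P$ is a $2$-link, this set is even empty, by symmetry between $u$ and $v$. So we can supply $s$; if $s=a_3$, it is already present. Only $u$ remains to be dominated. We are done if $u$ is covered or adjacent to $s$. We are also done if $N_H(u)$ contains a vertex of $S$, as this vertex is not $v$ and we may choose it.

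In the remaining case, $s$ lies in no live link, $P$ is a link by (O1), and all edges of $H$ at $u$ lead to live links. If $u$ is linked to at least three vertices, one of them is outside $\{v,s\}$. Leave it unchosen, and dominate $u$ by a default state of a link to it. Otherwise (W2)(c) applies. A link from $u$ to a vertex other than $v$ would then lie in a hammock that covers $u$. So all links at $u$ go to $v$, there are at least three of them, and $J_{uv}=0$. Since $u$ is not covered, $P$ is the only one of its length. If $P$ is a $2$-link, we use a second $3$-link to dominate $u$. If $P$ is a $3$-link, the $2$-links at $u$ have total weight $w(p)$. We buy the lightest, and still save at least $w(p)/2$.
\end{proofclaim}

\begin{claim}
After an adjustment, all pentagons are dead.
\end{claim}

\begin{proofclaim}
Let $P$ be a live pentagon with end $u$, and call $a_2,a_3$ its \emph{middle} vertices. Suppose that $a_1a_4\in E(G)$ and that a middle vertex, say $a_2$, has a neighbour $s\notin P\cup\{u\}$. Then we leave $u$ unchosen, use the state $\{a_4\}$, and supply $s$.

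In all other cases, $a_2$ and $a_3$ have extra neighbours $s,s'\notin P$. Indeed, if $a_1a_4\in E(G)$, then both are adjacent to $u$, as there is no trap (T3). If $a_1a_4\notin E(G)$, this holds as there is no trap (T1). By Claim~\ref{cl:links}, each of $s,s'$ lies in $Z\cup S$ or is a middle vertex of a live pentagon. Choose $u$, give $P$ the empty state, and supply $s$ and $s'$. This works unless $s,s'$ are the two middle vertices of one live pentagon $Q$. If the end $u'$ of $Q$ is not $u$, leave $u'$ unchosen and give $Q$ the state $\{s,s'\}$. Then $u'$ is covered, or by (O1) it has a neighbour in $S$, which we choose.

All these patches save $w(P)/4$. Call $P$ \emph{stuck} if none of them is available. Then $P$ meets exactly two extra edges, and they match its middle vertices with those of a live pentagon $Q$ with end $u$. If $Q$ were stuck too, we would have a trap (T5). So a first round kills $Q$, and a second kills $P$.
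\end{proofclaim}

Every live piece is now the interior of a suspended $2$-path or $3$-path of $G$. As there is no trap (T1), no hammock has both its links live. This has two consequences.

First, every unit contains a dead piece, so $S\subseteq N_H[Z]$. Put $U:=V(G)\setminus S$. The set $U\cup Z$ is dominating, and hence
\[g_G(w)\ge\tfrac25w(V(G))-w(U).\]
Second, no cancellation occurs in any $J_{uv}$, so $\sum|J_{uv}|\ge w(U)/2$. Moreover $J$ is supported on the edges of $\Gamma(G)$. Orient $\Gamma(G)$ with out-degrees at most $d(G)$, and apply Lemma~\ref{lem:signs} to the out-neighbourhoods. With~\eqref{eq:default}, this gives
\[g_G(w)\ge\frac{w(U)}{80(d(G)+1)}.\]
These two inequalities prove the proposition for the adjusted weight. We made a bounded number of adjustments, so it also holds for the original weight.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $G$ contains a trap, the result follows from Theorem~\ref{thm:old} and Proposition~\ref{prop:traps}. Suppose that it does not. Put $n:=|V(G)|$ and $d:=d(G)$, let $w$ be a weight of total $1$, and let $v$ be a lightest vertex.

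Let $G^+$ be obtained by attaching a triangle at $v$, with weight zero on the two new vertices. This creates no trap. Also $d(G^+)\le\max\{d,2\}$, since $\Gamma(G^+)$ is obtained from a subgraph of $\Gamma(G)$ by adding at most one vertex, of degree at most $2$. A skeleton $H$ of $G^+$ has a pendant triangle, and $g_H\le g_{G^+}$. So Propositions~\ref{prop:tidy} and~\ref{prop:gain} give $g_{G^+}(w)\ge c_1/(d+1)$ for an absolute constant $c_1>0$. Since $\gamma_w(G)\le\gamma_w(G^+)+w(v)$, we obtain
\begin{equation}\label{eq:final}
g_G(w)\ge\frac{c_1}{d+1}-w(v).
\end{equation}
We have $w(v)\le1/n$ and $d\le\sqrt{2n}$. Hence, when $n$ exceeds an absolute constant $n_0$, the right-hand side is at least $c_1/(2d+2)$ for every $w$. This proves the theorem for $n>n_0$.

There are finitely many graphs with $11\le n\le n_0$, so for these it suffices to show that $\fdom(G)>5/2$. Otherwise $g_G(w)=0$ for some weight $w$ of total $1$, and $w$ is everywhere positive by~\eqref{eq:final}. For a skeleton $H$ of $G$ we have $0\le g_H(w)\le g_G(w)=0$. So $w$ is tidy by Lemma~\ref{lem:closed}, which contradicts Proposition~\ref{prop:gain}.\qed

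\section{Open problems}\label{sec:open}

The fractional domatic number of a graph is the minimum over its components. So Theorem~\ref{thm:main} settles Problem~2 of~\cite{CDLP} up to the connected graphs on at most $10$ vertices. Among these, $K_{2,4}$ and $C_{10}$ attain $5/2$ without a trap. Listing all such graphs is a finite computation, which we have not carried out.

We made no attempt to optimise $c$. The graphs $G_m$ suggest the following question.

\begin{problem}
In Theorem~\ref{thm:main}, can the gap be taken to be $(\frac12-o(1))/d(G)$ as $d(G)\to\infty$?
\end{problem}

For minimum degree $3$, Corollary~\ref{cor:main} gives only a small constant gap. Reed~\cite{Reed} proved that $\gamma(G)\le3n/8$ in this case, and we have not been able to prove the weighted version.

\begin{problem}
Does every graph of minimum degree at least $3$ satisfy $\fdom(G)\ge8/3$?
\end{problem}

\appendix
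\section{NP-hardness above \texorpdfstring{$5/2$}{5/2}}\label{app}

The first part of Theorem~\ref{thm:NP} follows from Theorem~\ref{thm:main}. One checks the minimum degree, searches for a trap, and treats the components on at most $10$ vertices directly.

For the second part, fix a rational $r\in(5/2,3)$ and put $p:=1/r$. Deciding whether a graph has fractional chromatic number $\chi_f\le r$ is NP-hard \cite[Theorem~3.9.2]{SU}. We reduce from this problem, as is done in~\cite{CDLP} for $r=3$. Our gadget is a dictatorship test in the style of~\cite{Hastad}.

Let $N$ be a large integer, depending only on $r$, such that $k:=pN$ is an integer. Put $t_1:=(1-2p)N$ and $t_2:=(3p-1)N$, so that $0<t_2<t_1<k$. The graph $M$ has one hub for each $k$-subset of $\{1,\dots,N\}$, with a pendant triangle at each hub. Two hubs are joined by a suspended $3$-path if they share $t_1$ elements, and by a suspended $2$-path if they share $t_2$ elements.

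Pick a uniform $i\in\{1,\dots,N\}$ and choose the hubs that contain $i$. Put the paths in random default states, and add a random $2$-vertex of the triangle at each unchosen hub. This gives a random dominating set of $M$ with all probabilities at most $p$.

\begin{lemma}\label{lem:gadget}
If $N$ is large enough, a random dominating set of $M$ with all probabilities equal to $p$ almost surely contains no two disjoint hubs.
\end{lemma}

\begin{proof}
Let $T_t$ be the operator that averages a function over the $k$-sets meeting a given $k$-set in exactly $t$ elements. These operators have common orthogonal eigenspaces $V_0,\dots,V_k$. The space $V_0$ consists of the constants, and $V_j$ contains $\prod_{i\le j}(x_{2i-1}-x_{2i})$, where $x_i$ indicates membership of $i$ (see~\cite{Filmus}). We find the eigenvalue $\theta_j(t)$ by evaluating at a set that contains $1,3,\dots,2j-1$ and avoids $2,4,\dots,2j$. In particular,
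\[\theta_1(t)=\frac{t/N-p^2}{p(1-p)}.\]
Put $\rho_a:=\theta_1(t_a)$ for $a\in\{1,2\}$; this does not depend on $N$. For fixed $j$, we have $\theta_j(t_a)\to\rho_a^j$ as $N\to\infty$. For all $j\ge j_0$, $|\theta_j(t_a)|$ is at most the probability that the first $j_0$ factors are non-zero. This probability tends to $\kappa_a^{j_0}$ for some $\kappa_a<1$ that depends only on $p$.

We have $|\rho_2|<\rho_1<1$ and $\rho_1+\rho_2=\frac{1-2p}{1-p}<1$. These imply $\rho_1^j-\rho_2^j<\rho_1-\rho_2$ for all $j\ge2$. Hence, for large $N$,
\begin{equation}\label{eq:eig}
\theta_j(t_1)-\theta_j(t_2)<\rho_1-\rho_2\qquad\text{for all }j\ge2.
\end{equation}

Let $f=\sum_jf_j$, with $f_j\in V_j$, be the indicator of the hubs in the random set. Inner products refer to the uniform probability measure. Both ends of a $3$-path are present with probability at least $1-2p$, and both ends of a $2$-path with probability at most $3p-1$. Therefore
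\[\mathbb E\langle f,(T_{t_1}-T_{t_2})f\rangle\ge2-5p=(\rho_1-\rho_2)\,p(1-p).\]
On the other hand, $\sum_{j\ge1}\mathbb E\|f_j\|^2=p-\mathbb E\|f_0\|^2\le p(1-p)$. By~\eqref{eq:eig}, we must have $\mathbb E\|f_1\|^2=p(1-p)$, $\mathbb E\|f_0\|^2=p^2$, and $f_j=0$ for $j\ge2$. Hence
\[\mathbb E\langle f,T_0f\rangle=p^2+\theta_1(0)\,p(1-p)=0.\qedhere\]
\end{proof}

Let $F$ be a graph with no isolated vertex. For each edge $uv$ of $F$, take a copy of $M$ and identify two disjoint hubs $A,A'$ of it with $u$ and $v$. Let $G$ be the union of these copies.

If $\fdom(G)\ge r$, then padding and Lemma~\ref{lem:gadget} give a random independent set of $F$ with all probabilities equal to $p$. So $\chi_f(F)\le r$.

Conversely, suppose that $F$ has such a random independent set. In the copy for $uv$, pick $i$ uniformly in $A$ if $u$ is present, in $A'$ if $v$ is present, and outside $A\cup A'$ otherwise. Then $i$ is uniform in $\{1,\dots,N\}$, and the resulting dominating sets of the copies agree on $V(F)$. So $\fdom(G)\ge r$, which completes the proof of Theorem~\ref{thm:NP}.

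\end{document}
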